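# Crossover Temperature of an Ideal Bose Gas in a Box to All Orders Within the Canonical Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete asymptotic expansion of the canonical ground-state occupancy of an ideal Bose gas in a three-dimensional container, uniformly through the critical region. For a cube with hard walls we prove that the second temperature derivative of the condensate fraction has exactly one global maximum for all large particle numbers $N$. Its position has an expansion to all orders in $N^{-1/3}$ and $\ln N$. This supplies the canonical finite-size formula left open by Glaum, Kleinert, and Pelster, whose grand-canonical constant $C_3\approx0.957$ is replaced by $C_{\rm can}\approx1.67$. We also prove that the canonical and grand-canonical curvature peaks lie on opposite sides of their analytic result, at distances of order $N^{-1/3}$.

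## I. Introduction

A Bose gas with finitely many particles has no sharp transition. Its condensate fraction bends over within a narrow temperature window, which is displaced from the bulk critical temperature $T_c$. For hard walls the relative displacement is of order $N^{-1/3}\ln N$ [1,2], and the relative width is of order $N^{-1/3}$. Beyond the leading logarithm, the shift therefore depends on the shape of the curve inside the window, and hence on the ensemble.

Glaum, Kleinert, and Pelster [3] located the crossover at the largest curvature of the condensate fraction. They gave an analytic grand-canonical formula and found numerically that the canonical values lie well below it. They left two problems open: an analytic canonical formula, and a resummation of the saddle-point expansion near the critical point.

The closest subsequent work is that of Kocharovsky and Kocharovsky [4] and of Tarasov, Kocharovsky, and Kocharovsky [5]. They found the limiting scaling functions of the critical region in both ensembles, and our leading term is theirs. The underlying non-Gaussian law was established rigorously in the condensed phase by Chatterjee and Diaconis [6]. Vogel [7] proved leading-order asymptotics, including wall effects, at the bulk critical density. Modified saddle-point and large-deviation treatments are given in Refs. [8–10], and other canonical crossover criteria in Refs. [11,12]. To our knowledge, these works contain neither a canonical expansion to all orders with error bounds nor a determination of the curvature maximum. The latter also requires control of temperature derivatives at all temperatures, and a proof that the maximum is unique and nondegenerate.

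The present paper provides these results. By curvature we always mean the second derivative with respect to temperature at fixed $N$ and volume. Section II expresses the ground-state occupancy through contour integrals, which Section III expands to all orders. Section IV shows that the largest curvature cannot occur outside the critical window. Section V proves that the curvature of the scaling function has a unique, nondegenerate global maximum. Convexity reduces this step to nine evaluations of a seven-term trigonometric sum, which are done by hand with error bounds. Section VI gives the canonical finite-size formula and compares the two ensembles.

## II. Generating Function

Consider $N$ bosons of mass $M$ in a cube of side $L$ with hard walls. We measure energies from the ground state and write $\beta(E_{\bf k}-E_G)=\varepsilon_{\bf k}/\theta$, where

$$
\varepsilon_{\bf k}={\bf k}^2-3,\qquad \theta=\frac{2ML^2k_BT}{\pi^2\hbar^2},\qquad t\equiv\frac T{T_c}=\frac{\pi\theta}{4}\left[\frac{\zeta(3/2)}N\right]^{2/3},\tag{1}
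$$

and $k_j=1,2,\dots$. Sums and products over $\varepsilon$ run over the excited states, with multiplicity. By Poisson summation, $K(y)=\sum_\varepsilon e^{-y\varepsilon}$ equals $e^{3y}(\sqrt{\pi/4y}-1/2)^3-1$ up to exponentially small terms as $y\to0$. Hence it has a termwise differentiable expansion

$$
K(y)\sim\sum_{j\ge0}b_j\,y^{(j-3)/2},\tag{2}
$$

with $b_0=(\pi/4)^{3/2}$, $b_1=-3\pi/8$, and $b_2=3\sqrt\pi(\pi+1)/8$.

Sections II–IV use only Eq. (2) with $b_0>0$ and a nondegenerate ground state. They therefore apply equally to rectangular boxes and to smooth connected containers. We write $2a$ for the lowest excitation energy and $\lesssim$ for inequalities up to constants independent of $N$ and $\theta$. For every $l\ge 0$,

$$
|(y\partial_y)^lK(y)|\lesssim y^{-3/2}e^{-3ay/2},\qquad 1+K(y)\gtrsim y^{-3/2}.\tag{3}
$$

The mean ground-state occupancy is $N_0=W_N/Z_N$. Here $Z_N$ and $W_N$ are the coefficients of $z^N$ in [3]

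$$
{\cal Z}(z)=\frac1{1-z}\exp\sum_{n\ge1}\frac{K(n/\theta)}n z^n\qquad\text{and}\qquad\frac z{1-z}\,{\cal Z}(z).\tag{4}
$$

We introduce

$$
N_c=\sum_{n\ge1}K(n/\theta),\qquad x=\frac{N-N_c}\theta,\qquad
\psi_\theta(s)=\sum_{n\ge1}\frac{K(n/\theta)}n\Big(e^{-sn/\theta}-1+\frac{sn}\theta\Big).\tag{5}
$$

Cauchy's formula with $z=e^{-s/\theta}$ gives the exact relation $N_0=\theta G_\theta/F_\theta$, where

$$
F_\theta=\int\frac{ds}{2\pi i}\,\frac{e^{sx+\psi_\theta(s)}}{\theta(1-e^{-s/\theta})},\qquad
G_\theta=\int\frac{ds}{2\pi i}\,\frac{e^{sx+\psi_\theta(s)}}{4\theta^2\sinh^2(s/2\theta)}.\tag{6}
$$

The contour is $s=s_0+i\eta$ with $s_0>0$ and $|\eta|\le\pi\theta$.

At fixed $N$, the variable $x$ decreases from $+\infty$ to $-\infty$ as $\theta$ increases. We denote its zero by $\bar\theta$, which is of order $N^{2/3}$. A range $|x|\le X$ with fixed $X$ is called a critical window.

## III. Critical Window

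### A. Cycle Sums

Let $\phi$ be smooth on $(0,\infty)$ and decay exponentially together with its derivatives. Suppose that it has a termwise differentiable expansion $\sum_\alpha\phi_\alpha y^\alpha$ at the origin, with $\alpha=-\frac32,-1,-\frac12,\dots$. The generalized Euler–Maclaurin formula (cf. Ref. [13]) reads

$$
\frac1\theta\sum_{n\ge1}\phi(n/\theta)\sim{\rm f.p.}\!\int_0^\infty\!\phi\,dy+\phi_{-1}(\ln\theta+\gamma_E)+\sum_{\alpha\ne-1}\phi_\alpha\,\zeta(-\alpha)\,\theta^{-1-\alpha},\tag{7}
$$

where f.p. denotes the finite part and $\gamma_E$ is Euler's constant.

Indeed, for $\phi=y^\alpha e^{-y}$ this is Robinson's formula [14]. Subtracting finitely many such functions leaves a rest $\tilde\phi$ that vanishes at the origin to an order higher than $l$. For this rest, the ordinary Euler–Maclaurin error is $\lesssim\theta^{-l}\int|\tilde\phi^{(l)}|\,dy$.

Taking $\phi=K$ yields

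$$
N_c\sim B\theta^{3/2}+b_1\theta\ln\theta+d_0\theta+\sum_{j\ge2}b_j\,\zeta\big(\tfrac{3-j}2\big)\theta^{(3-j)/2},\tag{8}
$$

with $B=b_0\zeta(3/2)$ and $d_0=\gamma_Eb_1+{\rm f.p.}\int_0^\infty K\,dy$. Applying Eq. (7) to $(y\partial_y)^lK$ shows that Eq. (8) may be differentiated. For the cube, $d_0=(3\pi/8)\ln(2C_3)$, where $C_3\approx0.9574$ is the constant of Ref. [3].

Next we take $\phi=K(y)(e^{-sy}-1+sy)/y$ with $-a\le{\rm Re}\,s\le1$. This gives $\psi_\theta\sim\psi+R$, where

$$
\psi(s)=\sum_\varepsilon\Big[\frac s\varepsilon-\ln\Big(1+\frac s\varepsilon\Big)\Big],\qquad
R(s)=\sum_{j\ge1}\frac{\zeta(1-j/2)}{\theta^{j/2}}\sum_{2\le l\le(j+3)/2}b_{j+3-2l}\,\frac{(-s)^l}{l!}.\tag{9}
$$

By the above error bound, omitting the terms $j\ge J$ costs at most $\theta^{-J/2}$ times a polynomial in $|s|$.

### B. Ground-State Occupancy

For $\theta\ge1$ and $-a\le s_0\le1$, Eq. (3) shows that $\psi_\theta(s_0)$ is bounded. Furthermore, for every $l$,

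$$
|e^{\psi_\theta(s)}|=e^{\psi_\theta(s_0)}\prod_\varepsilon\left[1+\frac{\sin^2(\eta/2\theta)}{\sinh^2[(\varepsilon+s_0)/2\theta]}\right]^{-1/2}\lesssim(1+|\eta|)^{-l}.\tag{10}
$$

To see this, keep $l$ factors and use $|\sin(\eta/2\theta)|\ge|\eta|/\pi\theta$. Similarly, $|e^{\psi(s)}|$ decays exponentially in $|\eta|^{3/2}$, because the number of levels below $|\eta|$ is of that order. Thus

$$
G(x)=\int_{1-i\infty}^{1+i\infty}\frac{ds}{2\pi i}\,\frac{e^{sx+\psi(s)}}{s^2},\qquad F=G',\qquad f=G''\tag{11}
$$

are entire functions. The function $f$ is the probability density of a sum of independent centered exponential variables with rates $\varepsilon$. Being log-concave and analytic, it is everywhere positive, and so are $F$ and $G$.

We now put $s_0=1$ in Eq. (6). By Eq. (10), the range $|\eta|>\theta^{\delta}$ contributes less than any power of $1/\theta$, for each $\delta>0$. Given $J$, we choose $\delta$ so small that the retained terms of $R$ and their remainder tend to zero on the rest of the contour. There we expand $e^R$ and the denominators. The error is at most $\theta^{-J/2}|e^\psi|$ times a polynomial in $|s|$, which is integrable. Each power of $s$ becomes a derivative $D=d/dx$, and we obtain our first main result:

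$$
\boxed{\;\frac{N_0}\theta\sim
\frac{\left[\dfrac{D/2\theta}{\sinh(D/2\theta)}\right]^2e^{R(D)}\,G(x)}{\dfrac{D/\theta}{1-e^{-D/\theta}}\;e^{R(D)}\,F(x)}
=m(x)+\sum_{j\ge1}\frac{m_j(x)}{\theta^{j/2}}\;}\tag{12}
$$

Omitting the terms $j\ge J$ leaves an error $O(\theta^{-J/2})$ in every window. The first two coefficients are

$$
m=\frac GF,\qquad m_1=\frac{b_0\,\zeta(1/2)}2\,\frac{f-mf'}F.\tag{13}
$$

The error bound is in fact uniform on the whole half-line $x\ge-X$. For $x\ge0$ we move the contour to $s_0=-a$. The residues at $s=0$ in Eq. (6) are exactly $1$ and $x$. The remaining integrals are expanded as before and carry an extra factor $e^{-ax}$.

We also need temperature derivatives. They are most easily taken in the $z$-plane, at fixed $z$ and $N$. Then only $E=\sum_nK(n/\theta)(z^n-1)/n$ depends on $\theta$ in the integrands of $F_\theta$ and $\theta G_\theta$. From Eq. (3) and $|z^n-1|\le n|s|e^{an/\theta}/\theta$ we find, for $l\ge1$ and $\theta\ge1$,

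$$
|\partial_\theta^lE|\lesssim|s|\,\theta^{1/2-l},\qquad|\partial_\theta^le^E|\lesssim(1+|s|)^l\,\theta^{-l/2}\,|e^E|.\tag{14}
$$

Hence $\partial_\theta^lN_0=O(\theta^{1-l/2})$ in a window. Since $d^l\theta/dx^l=O(\theta^{1/2})$ there, all $x$-derivatives of $N_0/\theta$ at fixed $N$ are bounded. The same holds for each remainder $\Delta$ in Eq. (12).

We apply the interpolation inequality $\|\Delta^{(l)}\|_\infty\lesssim\|\Delta\|_\infty^{1/2}\|\Delta^{(2l)}\|_\infty^{1/2}+\|\Delta\|_\infty$ with $J$ arbitrarily large. It follows that *in every window, Eq. (12) may be differentiated any number of times at fixed $N$.*

## IV. Curvature Outside the Window

In this section $X$ and $N$ are sufficiently large.

### A. Condensed Side

For $x\ge X$ we use the contour $s_0=-a$ and write $F_\theta=1+I_1$ and $\theta G_\theta=N-N_c+I_2$. Then

$$
N_0=N-N_c+\frac{I_2-(N-N_c)I_1}{1+I_1}.\tag{15}
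$$

For $\theta\ge1$, Eqs. (10) and (14) give $|\partial_\theta^lI_1|\lesssim\theta^{-l/2}e^{-ax}$ and $|\partial_\theta^lI_2|\lesssim\theta^{1-l/2}e^{-ax}$. The fraction in Eq. (15) thus has a second derivative $O(xe^{-ax})$.

For $\theta\le1$, the function $E$ and its derivatives are bounded on the contour by Eq. (3), and $|z|^{-N}\le e^{-aN}$. The second derivative of the fraction is then $O(Ne^{-aN})$.

Finally, $N_c$ is convex, because $N_c'=\sum_\varepsilon\varepsilon^{-1}[(\varepsilon/2\theta)/\sinh(\varepsilon/2\theta)]^2$ increases with $\theta$. Therefore

$$
\partial_\theta^2N_0\le{\rm const}\,\big(Xe^{-aX}+Ne^{-aN}\big)\qquad(x\ge X).\tag{16}
$$

### B. Normal Side

For $x\le-X$ we have $\theta\ge1$. Let $z_0<1$ be the fugacity at which the grand-canonical mean particle number is $N$. Let $\nu=z_0/(1-z_0)$, and let $\sigma^2\ge N$ be the variance of the particle number. Equation (3) gives

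$$
|x|\theta\le(1-z_0)\sum_nnK(n/\theta)\lesssim\frac{\theta^2}{1+\nu},\qquad
\sigma^2=\sum_nnz_0^n[1+K(n/\theta)]\gtrsim z_0\theta^{3/2}\sqrt{1+\nu}.\tag{17}
$$

Thus $1+\nu\lesssim\theta/|x|$. The largest of the one-level variances $\sigma_{\bf k}^2$ is $\nu(1+\nu)\lesssim|x|^{-3/2}\sigma^2$, which is below $\sigma^2/4$.

Put $z=z_0e^{i\omega}$ and $\chi(\omega)=e^{-iN\omega}{\cal Z}(z)/{\cal Z}(z_0)$ for $|\omega|\le\pi$. Concavity of the logarithm yields

$$
|\chi|=\prod_{\bf k}\big[1+4\sigma_{\bf k}^2\sin^2(\omega/2)\big]^{-1/2}\le(1+\sigma^2\omega^2/\pi^2)^{-2}.\tag{18}
$$

Moreover, $|\partial_\omega^3\ln\chi|\le(1+2\nu)\sigma^2$, which is $o(\sigma^3)$ as $X,N\to\infty$. Dominated convergence then shows that $\sigma\int\chi\,d\omega\to\sqrt{2\pi}$.

Now $N_0$ is the average of $z/(1-z)$ with the weight $\chi$, and $|z/(1-z)|\le\nu$. We differentiate this average twice, keeping the contour fixed. Equation (3) gives $|\partial_\theta^l\ln\chi|\lesssim|\omega|z_0\theta^{3/2-l}$. With Eqs. (17) and (18) we arrive at

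$$
|\partial_\theta^2N_0|\lesssim\nu\left(\frac{z_0^2\theta}{\sigma^2}+\frac{z_0}{\sigma\sqrt\theta}\right)\lesssim|x|^{-1/2}\qquad(x\le-X).\tag{19}
$$

## V. Scaling Function

We now study $p=m'$ and $\kappa=m''$ for the cube. Differentiating $G=mF$ gives

$$
p=1-\frac{mf}F,\qquad\kappa=\frac{(1-2p)f-mf'}F,\qquad\kappa'=\frac{(1-3p)f'-3\kappa f-mf''}F.\tag{20}
$$

### A. Convexity

We first show that $g=f'/f$, $1/m$, and $m$ are convex. Related convexity statements are known for the Gaussian law [15] and for discrete convolutions in queueing theory [16].

Let $\lambda_1\ge\lambda_2\ge\dots\ge0$, and let $f_n$ be the convolution of $e^{-\lambda_1y},\dots,e^{-\lambda_ny}$ on $y>0$. It is log-concave and equals $y^{n-1}$ times an analytic function that is positive at the origin. Put $g_n=f_n'/f_n$. For $n\ge2$ we set

$$
h=g_n+\lambda_n=f_{n-1}/f_n>0,\qquad\gamma=g_{n-1}+\lambda_n.
$$

Then $h'=h(\gamma-h)\le0$, and two differentiations give

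$$
h'''=\Big(\frac{3h'}h-h\Big)h''-\frac{2h'^3}{h^2}+h\gamma''.
$$

If $g_{n-1}$ is convex, this linear equation for $h''$ has a nonnegative source. Since $h''\simeq2(n-1)/y^3$ near the origin, $h''>0$ everywhere, and hence $h'<0$. As $g_1$ is constant, all $g_n$ are convex.

Next, $k=1/h$ obeys $k'=1-\gamma k>0$. For $n=2$ we have $k''=(\lambda_1-\lambda_2)k'\ge0$. For $n\ge3$ we have $\gamma'<0$ and

$$
k'''=\Big(\frac{\gamma''}{\gamma'}-\gamma\Big)k''+k'\,\frac{\gamma\gamma''-2\gamma'^2}{\gamma'}.
$$

Suppose that $1/(g_{n-1}+\lambda_{n-1})$ is convex. Then $\gamma\gamma''\le(g_{n-1}+\lambda_{n-1})\gamma''\le2\gamma'^2$, so the source is again nonnegative. The integrating factor $e^{\int\gamma}/|\gamma'|$ vanishes like $y^n$ at the origin, where $k''$ is bounded. By induction, $k''\ge0$ for all $n$.

We choose as rates the $n$ lowest excitation energies in decreasing order, followed by $0,0$. After centering and normalization, $f_n,f_{n+1},f_{n+2}$ converge with all derivatives to $f,F,G$, by dominated convergence in Eq. (11). This proves the three convexity statements. In particular,

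$$
g'\le0,\qquad g''\ge0,\qquad0\le p<1,\qquad0\le\kappa\le2p^2/m.\tag{21}
$$

Equation (20) implies $g=(1-2p)/m-\kappa/(1-p)$. Thus $g''\ge0$ becomes the differential inequality

$$
\kappa''+\Big[\frac{2(1-p)}m+\frac{3\kappa}{1-p}\Big]\kappa'\le\frac{(1-p)\,\Theta}{m^3},\tag{22}
$$

where

$$
\Theta=2p^2(1-2p)+(6p-1)(1-p)\,v-2v^3,\qquad v=\frac{m\kappa}{1-p}=1-2p-mg.\tag{23}
$$

Maximizing over $v\ge0$ gives

$$
(1-p)\Theta\le2p^2(1-2p)(1-p)+\sqrt{2/27}\,(6p-1)_+^{3/2}(1-p)^{5/2}.
$$

The first term is below $0.051$, and it is nonpositive for $p\ge1/2$. The second is below $0.137$, and it is below $0.086$ for $p\le0.31$. Hence $(1-p)\Theta\le A$, where $A=0.19$ always works and $A=0.14$ works if $p\le0.31$ or $p\ge1/2$.

Wherever $\kappa'\ge0$, Eq. (22) now gives $\kappa''\le A/m^3$. As $m$ is increasing and convex, the data at a single point $x_i$ with $\kappa_i'\ge0$ control a whole interval:

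$$
\kappa'>0\ \text{ on }[x_i-d,x_i]\qquad\text{if}\qquad\kappa_i'>\frac{Ad}{(m_i-p_id)^3}>0,\tag{24}
$$

$$
\kappa\le\kappa_i+\kappa_i'd+\frac{Ad^2}{2m_i^3}\qquad\text{on }[x_i,x_i+d].\tag{25}
$$

In these two formulas the index $i$ denotes evaluation at $x_i$.

### B. Values at Nine Points

The function $H(x)=G(x)-\max(x,0)$ has the Fourier transform $(1-e^{\psi(iq)})/q^2$. We write $e^{\psi(iq)}=a_qe^{i\vartheta_q}$. Poisson summation over half-integer $q$ gives, for $|x|<2\pi$,

$$
G(x)=\frac{x+\pi}2-\frac1\pi\sum_{q=\frac12,\frac32,\dots}\frac{a_q}{q^2}\cos(qx+\vartheta_q)-\sum_{n\ne0}(-1)^nH(x+2\pi n).\tag{26}
$$

The lowest levels are $\varepsilon=3,6,8,9,11$, with multiplicities $3,3,3,1,6$. We insert them directly into Eq. (9). The other levels give alternating power series for $\ln a_q$ and $\vartheta_q$, which involve the sums

$$
\sum_{\varepsilon\ge14}\varepsilon^{-j}=0.3681846,\ \ 0.0087590,\ \ 3.9445\times10^{-4},\ \ 2.129\times10^{-5},\ \ 1.25\times10^{-6},\ \ 7.7\times10^{-8},\ \ 4.9\times10^{-9}
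$$

for $j=2,\dots,8$. The first three follow from $\sum_\varepsilon\varepsilon^{-j}=\int_0^\infty y^{j-1}K\,dy/(j-1)!$, using the Poisson-dual series of $K$ for $y<\pi/4$ and the direct series for $y>\pi/4$. The others are summed directly. Table I lists the resulting coefficients.

**Table I.** Fourier coefficients. Each $a_qe^{i\vartheta_q}$ is accurate to $10^{-6}$.

| $q$ | 1/2 | 3/2 | 5/2 | 7/2 | 9/2 | 11/2 | 13/2 |
|---|---|---|---|---|---|---|---|
| $a_q$ | 0.894870 | 0.382830 | 0.081598 | 0.010141 | 0.000813 | 0.000045 | 0.000002 |
| $\vartheta_q$ | 0.005983 | 0.146933 | 0.58508 | 1.3563 | 2.441 | 3.81 | 5.4 |

We keep these seven terms in Eq. (26) and bound the rest for $-1.1\le x\le0.7$. Let $(w_0,\dots,w_4)=(0.16,\,0.4,\,1,\,3.5,\,12.25)$.

- For $y>0$ we move the contour in Eq. (11) to ${\rm Re}\,s=-5/2$, where $\psi(-5/2)<4.87$. The levels $3$ and $6$ supply the decay factor $(1+4\eta^2)^{-3/2}(1+\eta^2/12.25)^{-3/2}$. This gives $|H^{(j)}(y)|\le21\,w_je^{-5y/2}$ for $j\le4$.
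- For $y<0$ we use ${\rm Re}\,s=6$ and $\psi(6)\le18\sum_\varepsilon\varepsilon^{-2}<16.1$. The same two levels show that the terms $n<0$ contribute less than $10^{-6}w_j$ to $G^{(j)}$.
- The omitted amplitudes satisfy $a_q\le10^{-7}(7.5/q)^8$. Indeed, $a_{15/2}<10^{-7}$, and $-q\partial_q\ln a_q=\sum_\varepsilon q^2/(\varepsilon^2+q^2)>8$ for $q\ge7.5$.

Including the uncertainty of Table I, the error of $G^{(j)}$ is below $w_j[10^{-5}+22e^{-5(x+2\pi)/2}]$. Insertion into Eq. (20) produces Table II.

**Table II.** Values of the scaling function. Parentheses bound the error in the last digits. The last two columns bound the threshold for $\kappa_i'$ in Eq. (24) and the right-hand side of Eq. (25), on the parts of the interval to the left and right of $x_i$.

| $x_i$ | $m$ | $p$ | $\kappa$ | $\kappa'$ | interval | $A$ | (24) | (25) |
|---|---|---|---|---|---|---|---|---|
| −1.10 | 0.390(1) | 0.204(1) | 0.132(6) | 0.10(5) | [−1.10, −0.83] | 0.14 | – | 0.266 |
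| −0.80 | 0.457(1) | 0.248(1) | 0.163(2) | 0.105(10) | [−0.83, −0.50] | 0.14 | 0.047 | 0.266 |
| −0.50 | 0.540(1) | 0.302(1) | 0.195(1) | 0.108(3) | [−0.50, −0.22] | 0.19 | – | 0.275 |
| −0.10 | 0.677(1) | 0.388(1) | 0.237(1) | 0.098(2) | [−0.22, 0.10] | 0.19 | 0.092 | 0.271 |
| 0.20 | 0.805(1) | 0.464(1) | 0.263(1) | 0.071(1) | [0.10, 0.34] | 0.19 | 0.044 | 0.278 |
| 0.45 | 0.9290(1) | 0.5312(1) | 0.2763(1) | 0.0355(4) | [0.34, 0.51] | 0.19 | 0.032 | 0.2790 |
| 0.58 | 1.0004(1) | 0.5673(1) | 0.2795(1) | 0.0132(4) | [0.51, 0.59] | 0.14 | 0.0111 | 0.27975 |
| 0.62 | 1.0233(1) | 0.5785(1) | 0.2799(1) | 0.0060(4) | [0.59, 0.62] | 0.14 | 0.0042 | – |
| 0.70 | 1.0705(1) | 0.6009(1) | 0.2798(1) | −0.0090(4) | – | – | – | – |

### C. Uniqueness of the Maximum

Table II shows that $\sup\kappa\ge0.2798$. We examine four ranges of $x$.

**(i) $x\le-1.1$.** We integrate by parts in Eq. (11), using $\psi'(s)=\int_0^\infty K(y)(1-e^{-sy})\,dy$. This gives

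$$
xG(x)=\int_0^\infty\big\{2G(x-y)-K(y)[G(x)-G(x-y)]\big\}\,dy.
$$

Write $G(x-y)/G(x)=e^{-y/m-\Phi(y)}$ with $m=m(x)$. Dividing by $G(x)$ and differentiating with respect to $x$, we obtain

$$
1=\int_0^\infty[2+K(y)]\,e^{-y/m}\,d\big(1-e^{-\Phi(y)}\big).\tag{27}
$$

Convexity of $1/m$ implies $\Phi(y)\ge py^2/2m^2$. The integrand decreases with $y$, so replacing $\Phi$ by this lower bound can only lower the integral.

Furthermore, $2+K(y)\ge0.73\,\rho^{-3}$ with $\rho=\sqrt{4y/\pi}$. For $\rho\ge0.72$ this follows from $K>0$. For $\rho\le0.72$, Poisson summation and $\ln(1-\rho/2)\ge-\rho/2-\rho^2/6$ give

$$
\rho^3(1+K)\ge e^{3\pi\rho^2/4}(1-\rho/2)^3\ge e^{-0.304}>0.73.
$$

Inserting these bounds into Eq. (27), and using $e^{-py^2/2m^2}\ge1-py^2/2m^2$, we find

$$
1\ge0.73\,\frac{\pi^2}8\,p\Big(1-\frac{3p}8\Big)m^{-3/2}.
$$

In the present range $p\le0.205$, so $p\le1.21\,m^{3/2}$. Equation (21) then yields $\kappa\le2(1.21)^{2/3}p^{4/3}<0.275$.

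**(ii) $-1.1\le x\le0.62$.** The intervals of Table II cover this range. By Eqs. (24) and (25), each point has $\kappa'>0$ or $\kappa<0.2798$. None is a global maximum.

**(iii) $x\ge0.7$.** At $x=0.7$, Eq. (23) gives $-mg>0.95$. This quantity increases thereafter, so $v\ge1.95-2p$ and $p>0.6$. Since $(6p-1)(1-p)\le25/24$, we have

$$
\Theta\le-2p^2(2p-1)+\big(\tfrac{25}{24}v-2v^3\big).\tag{28}
$$

The bracket is largest at $v=5/12$ and decreases beyond it. There are three cases:

- For $0.6\le p\le0.63$ we have $v\ge0.69$ and $\Theta\le-0.144+0.062$.
- For $0.63\le p\le2/3$ we have $v\ge0.61$ and $\Theta\le-0.206+0.182$.
- For $p\ge2/3$ we have $\Theta\le-0.296+0.290$.

Thus $\Theta<0$ throughout. As $\kappa'(0.7)<0$, Eq. (22) forces $\kappa'<0$ on the whole range.

**(iv) $0.62\le x\le0.7$.** Here $\kappa'$ changes sign. At any of its zeros, Eq. (25) implies $\kappa\ge\kappa(0.7)-0.07(0.08)^2>0.279$. At such a point $p\ge0.5784$ and $v>0.677$, so Eq. (28) gives $\Theta<-0.104+0.085<0$. By Eq. (22), every zero of $\kappa'$ in this range has $\kappa''<0$. Hence there is only one.

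We conclude that *$m''$ has a unique global maximum $x_*$, and*

$$
0.62<x_*<0.70,\qquad m''''(x_*)<0.\tag{29}
$$

Linear interpolation of $\kappa'$ in Table II gives the estimate $x_*\approx0.652$.

## VI. Finite-Size Effect

The curvature of $N_0/N$ with respect to $t$ is a positive, temperature-independent multiple of $\partial_\theta^2N_0$. From $\partial_\theta x=-(N_c'+x)/\theta$ we obtain

$$
\partial_\theta^2[\theta m(x)]=\frac{(N_c'+x)^2}\theta\,m''-N_c''\,m'.
$$

Equations (8) and (12) therefore give, in every window,

$$
\partial_\theta^2N_0=\frac{N_c'(\bar\theta)^2}{\bar\theta}\left\{m''+\frac1{\sqrt{\bar\theta}}\left[m_1''+\frac{4xm''-m'}{3B}\right]+O\Big(\frac{\ln\bar\theta}{\bar\theta}\Big)\right\}.\tag{30}
$$

The prefactor tends to $9B^2/4$. The expansion continues to all orders in $\bar\theta^{-1/2}$, with coefficients polynomial in $\ln\bar\theta$, and it may be differentiated with respect to $x$.

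Choose $X$ so large that, for large $N$, the bounds (16) and (19) lie below $B^2m''(x_*)$. Every global maximum then lies in the window, and by Eq. (29) it approaches $x_*$. In a fixed neighborhood of $x_*$, the function (30) is strictly concave for large $N$. Hence *the canonical curvature has exactly one global maximum on $0<T<\infty$ for all sufficiently large $N$.*

Because this maximum is nondegenerate, its position $x_c$ can be solved for order by order, with errors of the order of the omitted terms. The first step is

$$
x_c=x_*+\frac{x_1}{\sqrt{\bar\theta}}+O\Big(\frac{\ln\bar\theta}{\bar\theta}\Big),\qquad x_1=-\frac{m_1'''(x_*)+m''(x_*)/B}{m''''(x_*)}.\tag{31}
$$

Inverting $N=N_c(\theta_c)+x_c\theta_c$ with Eq. (8), we find a complete expansion

$$
t_c\sim1+\sum_{j\ge1}Q_j(\ln N)\,N^{-j/3},\tag{32}
$$

where the polynomials $Q_j$ are determined recursively by Eqs. (8) and (12). In the implicit form used in Ref. [3], our second main result reads

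$$
\boxed{\begin{aligned}
t_c^{3/2}=1&+\frac32\,\frac{t_c}{N^{1/3}\zeta^{2/3}(3/2)}\,\ln\left[\frac{2N^{2/3}}{\pi\zeta^{2/3}(3/2)}\,\frac{t_c}{C_{\rm can}}\right]\\
&-\left[\frac{3(\pi+1)}4\,\zeta(1/2)+\frac{2x_1}{\sqrt\pi}\right]\frac{t_c^{1/2}}{N^{2/3}\zeta^{1/3}(3/2)}+O\Big(\frac{\ln N}N\Big)
\end{aligned}}\tag{33}
$$

with

$$
C_{\rm can}=C_3\,e^{8x_*/3\pi},\qquad1.69<C_{\rm can}/C_3<1.82.\tag{34}
$$

The estimate $x_*\approx0.652$ corresponds to $C_{\rm can}\approx1.67$.

The analytic formula of Ref. [3] is recovered by setting $x_*=x_1=0$. It describes the temperature $\bar t$ at which $N_c=N$, and it exceeds the canonical crossover by

$$
\bar t-t_c=\frac{8x_*}{3\pi\zeta^{2/3}(3/2)}\,N^{-1/3}+O(N^{-2/3}\ln N),\tag{35}
$$

with a coefficient of about $0.29$.

As an illustration, we drop $x_1$ and the remainder in Eq. (33). The shifts for $N=300$ and $N=300000$ are then about $28\%$ and $5.7\%$. The same formula with $C_3$ gives $35\%$ and $6.2\%$. The canonical values quoted in Ref. [3] are $30\%$ and about $5\%$.

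It remains to locate the grand-canonical peak. In that ensemble the occupancy is $\nu=1/(e^{s/\theta}-1)$, where $s>0$ solves $x=\nu/\theta-\psi_\theta'(s)$. On compact sets of $s$, Eq. (3) bounds all derivatives of the right-hand side with respect to $s$ and $\ln\theta$. Across a window, $\ln\theta$ changes only by $O(\theta^{-1/2})$. Hence $\nu/\theta$ converges with all $x$-derivatives to the grand-canonical scaling function $\mu(x)$ [5], which is defined by

$$
x=\mu-S_1,\qquad S_j=\sum_\varepsilon\varepsilon^{-2}(\mu+1/\varepsilon)^{-j}.
$$

As in Eq. (30), the limiting curvature is proportional to $\mu''$. Differentiation gives

$$
\mu'=\frac1{1+S_2},\qquad\mu''=\frac{2S_3}{(1+S_2)^3},\qquad\mu'''=\frac{6\,[2S_3^2-(1+S_2)S_4]}{(1+S_2)^5}.
$$

For $x\ge0$ we have $S_2<S_1/\mu\le1$. The Cauchy–Schwarz inequality $S_3^2\le S_2S_4$ then shows that $\mu'''<0$. By continuity this remains true for $x\ge-x_0$, with some $x_0>0$.

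Since $\mu''$ is positive and integrable, it has a peak, which must lie at $x<-x_0$. For large $N$ the same bound holds for every local maximum $t_c^{GC}$ of the grand-canonical curvature in a fixed window. Together with $x_*>0$, this proves

$$
t_c<\bar t<t_c^{GC},\tag{36}
$$

where both differences are of exact order $N^{-1/3}$.

## VII. Conclusion

Keeping the spectral product $e^{\psi(s)}$ intact, and expanding only the regular part of the cycle sum, resums the canonical saddle-point expansion at the critical point. The resulting series (12) extends the known scaling limit to all orders, with uniform error bounds, for any container satisfying Eq. (2).

For the hard-wall cube we have derived the canonical crossover temperature (33). We have also proved that the separation between the ensembles observed numerically in Ref. [3] persists at order $N^{-1/3}$. These statements are asymptotic, and we have not determined the particle number from which they apply. For other container shapes, only the estimates of Sections V B and V C have to be redone.
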